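\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CPPM}{\textnormal{$\cC$-\textsc{Pattern \#PPM}}}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\occ}{occ}

\title{Ties make pattern-counting hard,\\ on long paths and deep trees alike}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \CPPM{} asks how many times a pattern of length $k$, taken from a fixed permutation
class $\cC$, occurs in a permutation of length~$n$. Jel\'inek, Opler and Pek\'arek derived lower
bounds for it from the exponential time hypothesis (ETH) when $\cC$ has the long path property (LPP)
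or the deep tree property (DTP). We give a short proof of their theorem, with a single reduction for
both properties. It shows that ETH excludes the running times
\begin{enumerate}
\item $f(k)\,n^{o(\sqrt k)}$ for every class with the LPP, and
\item $f(k)\,n^{o(k/\log k)}$ for every class with the DTP.
\end{enumerate}
The original theorem has $k/\log^2 k$ in the second exponent and needs a computability assumption.
Our main step enforces equality of two coordinates by breaking a tie in both ways and subtracting
the counts. The only outside result we use is the sparsification lemma. In particular, we do not use
the recent refutation of ETH, and we also recover the unconditional reductions behind the original
theorem.
\end{abstract}

\section{Introduction}

Given a permutation $\pi$ of length $k$ (the \emph{pattern}) and a permutation $\tau$ of length $n$
(the \emph{text}), the problem PPM asks whether $\pi$ occurs in $\tau$, and the problem \#PPM asks
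how many times. Bose, Buss and Lubiw~\cite{BBL} proved that PPM is NP-complete, while Guillemot and
Marx~\cite{GM} solved it in linear time for each fixed pattern. Counting appears to be harder.
Berendsohn, Kozma and Marx~\cite{BKM} showed that solving \#PPM in time $f(k)n^{o(k/\log k)}$
contradicts the exponential time hypothesis (ETH).

To see which patterns cause this hardness, one requires $\pi$ to lie in a fixed hereditary
class~$\cC$, which gives the problem \CPPM. Berendsohn~\cite{Ber} treated the patterns that avoid
$654321$. Jel\'inek, Opler and Pek\'arek~\cite{JOP} then gave two general criteria, the \emph{long
path property} (LPP) and the \emph{deep tree property} (DTP). By their main theorem, ETH excludes
time $f(k)n^{o(\sqrt k)}$ for classes with the computable LPP, and time $f(k)n^{o(k/\log^2 k)}$ for
classes with the computable DTP.

Their proof, which is the only one we know of, consists of two reductions, one from
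\textsc{Partitioned Clique} and one from partitioned subgraph isomorphism (PSI). These use seven
kinds of tiles and pass through an anchored and a coloured variant of PPM. The second bound also
relies on Marx's lower bound for PSI~\cite{Marx}.

We replace all of this by one reduction from 3-SAT. The result is slightly stronger (see
Theorem~\ref{thm:main}):
\begin{itemize}
\item neither property has to be computable, and
\item the exponent for the DTP becomes $o(k/\log k)$, as for unrestricted patterns.
\end{itemize}

The saving has a simple source. A pattern imposes inequalities between coordinates, whereas a
reduction needs equalities in order to copy information. The reductions in~\cite{BKM,JOP} obtain
equalities by trapping points between pairs of other points. When counting, we can instead use the
identity
\begin{equation}\label{eq:tie}
[a=b]=[a\le b]-[a<b],
\end{equation}
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. With it, each row and each
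column of a gridded pattern acts as a variable, and each single point acts as an arbitrary constraint
between its row and its column (Lemma~\ref{lem:ties}). Suitable patterns in $\cC$ are then found by
cutting line segments into pieces and taking one point from each piece (Lemma~\ref{lem:cut}).

Several other ingredients are borrowed. Removing colours by inclusion--exclusion is standard, and
was done for \#PPM in~\cite{BKM,Ber}. The drawing of a grid class by consistently directed segments
comes from Vatter and Waton~\cite{VW} and Albert et al.~\cite{AABRV}. From~\cite{JOP} we take the
observation that a long row of cells yields all short permutations, and the idea of sending
variables from the root of a tree to the places where they are tested. Storing each variable on a
connected set of vertices is Marx's embedding method~\cite{Marx}. Our direct route from 3-SAT is
close in spirit to the proof of Marx's bound by Curticapean et al.~\cite{CDNW}, who use Bene\v{s}
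networks.

ETH was refuted in October 2026 in preprints by OpenAI and by Anthropic; see the accounts of
Gaspers~\cite{Gas} and the MIT Hardness Group~\cite{MIT}. Formally, this implies every statement
that begins `unless ETH fails', but such a deduction says nothing about permutations, and we make no
use of it. What remains informative in~\cite{JOP} is the pair of reductions. Our reduction
(Lemma~\ref{lem:reduction}) is unconditional, and it also reduces \textsc{Partitioned Clique} and PSI
to \CPPM{} with the same pattern lengths as in~\cite{JOP} (Corollary~\ref{cor:csp}). Our texts are
longer, by a polynomial whose degree depends on~$\cC$. Since we subtract counts, we do not obtain the
separate result of~\cite{JOP} on the decision problem.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and identify a permutation $\pi=\pi_1,\dots,\pi_k$ with the set of
points $(i,\pi_i)$. Conversely, a finite set of points with distinct $x$-coordinates and distinct
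$y$-coordinates \emph{forms} the permutation obtained by replacing the coordinates by their ranks. An
\emph{occurrence} of $\pi$ in $\tau$ is a subset of $\tau$ that forms $\pi$, and $\occ(\pi,\tau)$ is
the number of occurrences. A \emph{class} is a set of permutations that contains every pattern
occurring in any of its members. The problem \CPPM{} is to compute $\occ(\pi,\tau)$ for $\pi\in\cC$
and arbitrary~$\tau$.

\paragraph*{Monotone grid classes}
A \emph{gridding} of a permutation splits its positions into intervals called \emph{columns} and its
values into intervals called \emph{rows}. A \emph{line} is a row or a column, and a \emph{cell} is
the intersection of a row and a column. A \emph{monotone gridding matrix} $\cM$ has entries `empty',
`increasing' and `decreasing'. The class $\Grid(\cM)$ consists of the permutations with a gridding
in which each cell is as the corresponding entry prescribes. Any cell is allowed to contain no points.

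The \emph{cell graph} of $\cM$ has the nonempty entries as vertices, and joins two of them when they
are consecutive among the nonempty entries of a line. Following~\cite{JOP}, a class $\cC$ has
\begin{itemize}
\item the \emph{LPP} if for every $\ell$ there is an $\cM$ with $\Grid(\cM)\subseteq\cC$ whose cell
graph is a path of length $\ell$;
\item the \emph{DTP} if, for some constant $c$ and every $\ell$, there is an $\cM$ with
$\Grid(\cM)\subseteq\cC$ whose cell graph is the complete binary tree of depth $\ell$ with each edge
replaced by a path of length at most~$c$.
\end{itemize}
The property is \emph{computable} if an algorithm produces $\cM$ from~$\ell$.

\paragraph*{Constraints and ETH}
A \emph{constraint system} $\Phi$ has finitely many variables over a common finite domain, and a list
of constraints. Each constraint is a table of the permitted assignments to some of the variables. We
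assume that every variable appears in a constraint, and write $\#\Phi$ for the number of satisfying
assignments. A 3-CNF formula is a constraint system with a domain of size two.

ETH~\cite{IP} asserts that, for some $\delta>0$, 3-SAT with $N$ variables has no algorithm running in
time $O(2^{\delta N})$. We use the following standard consequence of the sparsification lemma.

\begin{theorem}[Impagliazzo, Paturi and Zane~\cite{IPZ}]\label{thm:ipz}
If for every $\varepsilon>0$ there is an algorithm that solves 3-SAT with $m$ clauses in time
$O(2^{\varepsilon m})$, then ETH fails.
\end{theorem}

\section{Row-column graphs}

The \emph{row-column graph} of a monotone gridding matrix has the nonempty lines as vertices, and
joins a column to a row when their common entry is nonempty. The row-column graph of a gridded
permutation is defined in the same way from its nonempty cells. We say that $\cC$ \emph{supports} a
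tree $T$ if $T$ is the row-column graph of a monotone gridding matrix $\cM$ with
$\Grid(\cM)\subseteq\cC$. The next lemma is all that we need from the LPP and the DTP.

\begin{lemma}\label{lem:tree}
If $\cC$ has the LPP or the DTP, then there is a constant $\Delta$ such that, for every $r\ge2$,
$\cC$ supports a rooted tree with $r$ vertices and maximum degree at most~$\Delta$. Under the DTP,
the tree can be chosen to have height $O(\log r)$.
\end{lemma}

\begin{proof}
The class of all permutations supports every tree with at least two vertices, since trees are
bipartite, and we can take balanced binary trees. So suppose that $\cC$ misses a permutation
$\sigma$, and let $\Delta$ be its length. If $\Grid(\cM)\subseteq\cC$, then no line of $\cM$ has
$\Delta$ nonempty entries, for otherwise we could form $\sigma$ by putting one point in each of them.

Choose such an $\cM$ whose cell graph is connected and has at least $\Delta r$ vertices. Under the
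DTP, we can do so with diameter $O(\log r)$. Let $R$ be the row-column graph of~$\cM$. Adjacent
vertices of the cell graph are edges of $R$ with a common end. Hence $R$ is connected, and its
diameter exceeds that of the cell graph by at most one. It has at least $\Delta r$ edges and degrees
below $\Delta$, so it has at least $r$ vertices. Run a breadth-first search in $R$ until the search
tree has $r$ vertices. This tree is supported by $\cC$, because emptying the remaining entries of
$\cM$ can only shrink $\Grid(\cM)$.
\end{proof}

We now turn a tree $T$ into a pattern. For every vertex $t$ of $T$, cut $(0,1)$ at finitely many
points into a family $\cI_t$ of open intervals, using no cut point for two different vertices. The
resulting \emph{refinement} of $T$ is the graph on the pairs $(t,I)$ with $I\in\cI_t$, in which
\[
(s,I)\text{ is adjacent to }(t,J)\quad\Longleftrightarrow\quad st\in E(T)\text{ and }I\cap J\ne\emptyset .
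\]
We say that $(t,I)$ lies \emph{over}~$t$. A gridding is \emph{fine} if it has no empty line and at
most one point in each cell. The points of a finely gridded permutation thus correspond to the edges
of its row-column graph.

\begin{lemma}\label{lem:cut}
Let $B$ be a refinement of a tree $T$ supported by $\cC$.
\begin{enumerate}
\item[(a)] For each edge $st$ of $T$, the vertices over $s$ and $t$ induce a connected subgraph of
$B$ with $|\cI_s|+|\cI_t|-1$ edges.
\item[(b)] $B$ is the row-column graph of a finely gridded permutation $\pi\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Move $z$ from $0$ to $1$ and follow the pair of intervals in $\cI_s\times\cI_t$ that
contain~$z$. At each of the $|\cI_s|+|\cI_t|-2$ cut points, exactly one of the two intervals
changes. This lists every edge of the subgraph once and reaches every vertex, and consecutive edges
share an end.

(b) Let $\cM$ witness that $\cC$ supports~$T$. Draw its cells as unit squares, and draw in each
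nonempty cell the increasing or decreasing diagonal, as the entry prescribes. Give each line a
coordinate that runs from $0$ to $1$ across its unit width, in one of the two possible directions.
Choose the directions so that every drawn diagonal consists of the points whose column coordinate
equals their row coordinate. This is possible because $T$ is a tree: direct one line arbitrarily,
make it the root, and direct every other line to suit the cell it shares with its parent.

Now split each line $t$ into the narrower lines $(t,I)$ for $I\in\cI_t$; see Figure~\ref{fig:cut}.
A diagonal passes through the cell of $(s,I)$ and $(t,J)$ exactly when $st\in E(T)$ and
$I\cap J\neq\emptyset$. Pick one point of the diagonal in each such cell, using a different
coordinate value each time. These points form a permutation in $\Grid(\cM)\subseteq\cC$, and the
narrow lines give the required gridding.
\end{proof}

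\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[thick] (0,0) rectangle (4,4);
\draw[gray] (0,0) -- (4,4);
\foreach \x in {1,3.2} \draw[dashed] (\x,0) -- (\x,4);
\foreach \y in {1.8,2.5} \draw[dashed] (0,\y) -- (4,\y);
\foreach \z in {0.5,1.4,2.15,2.85,3.6} \fill (\z,\z) circle (2.5pt);
\foreach \x/\i in {0.5/1,2.1/2,3.6/3} \node[below] at (\x,0) {$I_{\i}$};
\foreach \y/\i in {0.9/1,2.15/2,3.25/3} \node[left] at (0,\y) {$J_{\i}$};
\draw (7,1) -- (7,3) -- (9,1) -- (11,3) -- (11,1);
\draw (9,1) -- (9,3);
\foreach \x/\i in {7/1,9/2,11/3} {
  \draw[fill=white] (\x,1) circle (3pt);
  \draw[fill=white] (\x,3) circle (3pt);
  \node[below] at (\x,0.9) {$(s,I_{\i})$};
  \node[above] at (\x,3.1) {$(t,J_{\i})$};
}
\end{tikzpicture}
\caption{Left: the cell of $\cM$ in column $s$ and row $t$ after cutting. Right: the corresponding
part of $B$, with one edge for each point.}\label{fig:cut}
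\end{figure}

\section{Hardness of counting}

\subsection{Breaking ties}

Suppose that every vertex $v$ of a row-column graph has a finite set $D_v$ of \emph{labels}, and that
every edge $e$, joining a column $u$ to a row $v$, has a set $R_e\subseteq D_u\times D_v$. A
\emph{valid labelling} picks a label for each vertex so that every edge $e$ receives a pair
from~$R_e$.

\begin{lemma}\label{lem:ties}
Let $\pi$ be a finely gridded permutation of length $k$. For any sets $D_v$ and $R_e$ on its
row-column graph, the number of valid labellings is a sum of at most $8^k$ terms
$\pm\occ(\pi,\tau)$ with $|\tau|\le\sum_e|R_e|$. The sign and the text of each term can be computed
in polynomial time.
\end{lemma}

\begin{proof}
Denote the point $(i,\pi_i)$, and also its edge, simply by~$i$. Rename the labels as integers so that
they increase from each column to the next and from each row to the next. An \emph{item of colour
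$i$} is a triple $(i,a,b)$ with $(a,b)\in R_i$. A \emph{transversal} consists of one item
$(i,a_i,b_i)$ of each colour $i\in[k]$. Valid labellings correspond bijectively to the transversals
in which $a_i$ is constant on each column and $b_i$ is constant on each row.

Consider all pairs $\alpha,\beta\in\{1,-1\}^k$ such that $\alpha_i=1$ whenever $i$ is leftmost in its
column, and $\beta_i=1$ whenever $i$ is lowest in its row. Form the text $\tau_{\alpha\beta}$ by
placing each item $(i,a,b)$ at
\[
(\,3ka+\alpha_i\, i,\;\; 3kb+\beta_i\,\pi_i\,).
\]
Thus a smaller label always gives a smaller coordinate, and the signs matter only when labels are
tied. Two items can share a coordinate only if they have the same colour, and we then order them
arbitrarily.

If a transversal is an occurrence of $\pi$, then its item of colour $i$ plays the role of the
point~$i$. Indeed, its items appear from left to right column by column, and each column contributes
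as many items as it has points. So the item playing the role of $i$ has its colour in the column
of~$i$. Likewise, its colour is in the row of~$i$. The gridding is fine, so that colour is~$i$.

Hence a transversal is an occurrence exactly when its $x$-coordinates increase with $i$ and its
$y$-coordinates increase with~$\pi_i$. Between different columns, and between different rows, this is
automatic. The remaining conditions are as follows.
\begin{itemize}
\item If $j$ is immediately to the left of $i$ in the same column, we need $a_j\le a_i$ when
$\alpha_i=1$, and $a_j<a_i$ when $\alpha_i=-1$. (As $j<i$, a tie is decided by $\alpha_i$ alone.)
\item If $j$ is immediately below $i$ in the same row, we similarly need $b_j\le b_i$ when
$\beta_i=1$, and $b_j<b_i$ when $\beta_i=-1$.
\end{itemize}
There is one condition for each sign that is free to vary, and it depends on no other sign. Fix a
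transversal, and add up $\prod_i\alpha_i\beta_i$ over those $\alpha,\beta$ for which it is an
occurrence. The sum factorises as
\[
\prod\bigl([a_j\le a_i]-[a_j<a_i]\bigr)\cdot\prod\bigl([b_j\le b_i]-[b_j<b_i]\bigr),
\]
where the products run over the two kinds of pairs $j,i$ above. By~\eqref{eq:tie}, this is $1$ if
the transversal is a valid labelling and $0$ otherwise.

Finally, an occurrence has $k$ points, so it is a transversal exactly when it uses every colour. Let
$\tau_{\alpha\beta}[L]$ be the text formed by the items with colours in~$L$. By inclusion--exclusion,
the number of valid labellings equals
\[
\sum_{\alpha,\beta}\Bigl(\prod_{i}\alpha_i\beta_i\Bigr)\sum_{L\subseteq[k]}(-1)^{k-|L|}
\occ\bigl(\pi,\tau_{\alpha\beta}[L]\bigr).\qedhere
\]
\end{proof}

\subsection{The reduction}

It remains to express a constraint system by labellings of a refinement. In the next lemma, $A_t$ is
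the set of variables that pass through the vertex~$t$. They are divided among the vertices over $t$,
while a small set $X_t$ is known to all of those vertices.

\begin{lemma}\label{lem:reduction}
Let $\cC$ support a rooted tree $T$ of maximum degree at most $\Delta$, let $\Phi$ be a constraint
system with a domain of size $d$, and let $q$ be a positive integer. Suppose that each vertex $t$ has
sets of variables $X_t\subseteq A_t$ with $|X_t|\le q$, such that
\begin{enumerate}
\item[(i)] $A_t\subseteq A_s$ whenever $s$ is the parent of $t$, and
\item[(ii)] each constraint has, for some $t$, all its variables in $A_t$ and at most one of them
outside~$X_t$.
\end{enumerate}
Then $\#\Phi$ is a sum of at most $8^k$ terms $\pm\occ(\pi,\tau)$, where $\pi\in\cC$,
\[
|\pi|=k\le\Delta\sum_t\bigl(|A_t|/q+1\bigr)\qquad\text{and}\qquad |\tau|\le n:=k\,d^{\,2(\Delta+2)q}.
\]
Given the sets and a matrix witnessing $T$, each term can be constructed in time polynomial in $n$
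and the size of~$\Phi$.
\end{lemma}

\begin{proof}
Identify the variables with distinct points of $(0,1)$. For each $t$, cut $(0,1)$ into at most
$|A_t|/q+1$ intervals, each containing at most $q$ variables of~$A_t$. Keep the cut points distinct
from the variables and from each other. Let $B$ be the resulting refinement, and take $\pi$ from
Lemma~\ref{lem:cut}(b). By Lemma~\ref{lem:cut}(a), its length is $|E(B)|\le\Delta\sum_t|\cI_t|$, as
required.

Give each vertex $(t,I)$ of $B$ the \emph{bag}
\[
(A_t\cap I)\;\cup\bigcup_{s=t\text{ or }st\in E(T)}X_s .
\]
A bag has at most $(\Delta+2)q$ variables. By~(ii), the variables of each constraint lie together in
some bag.

We claim that the vertices whose bags contain a given variable $x$ induce a connected subgraph
of~$B$. The vertices $(t,I)$ with $x\in A_t\cap I$ form a connected set $S$, since by~(i) they induce
a copy of a subtree of $T$ containing the root. Now suppose that the bag of $(t,I)$ contains $x$
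because $x\in X_s$. Take an edge of $T$ that contains both $s$ and $t$ (any edge at $t$ if $s=t$).
All the vertices over its two ends have $x$ in their bags, and they form a connected set by
Lemma~\ref{lem:cut}(a). This set meets $S$, because $x\in A_s$. The claim follows.

Let the labels of a vertex be the assignments to its bag that satisfy every constraint lying within
the bag. On each edge, allow the pairs of labels that agree on their common variables. By the claim,
a valid labelling gives each variable the same value in all bags. So valid labellings correspond
bijectively to satisfying assignments of~$\Phi$. Each edge has at most $d^{\,2(\Delta+2)q}$ allowed
pairs, and Lemma~\ref{lem:ties} completes the proof.
\end{proof}

\subsection{Consequences}

\begin{theorem}\label{thm:main}
Let $\cC$ be a permutation class and $f$ any function. Each of the following implies that ETH fails:
\begin{itemize}
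\item $\cC$ has the LPP and \CPPM{} is solvable in time $f(k)\,n^{o(\sqrt k)}$;
\item $\cC$ has the DTP and \CPPM{} is solvable in time $f(k)\,n^{o(k/\log k)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Write the running time as $f(k)n^{g(k)}$ with $g\ge0$. Fix $r\ge2$, and let $T$ be the $r$-vertex
tree from Lemma~\ref{lem:tree}, of height~$h$. We describe an algorithm for 3-SAT that has $T$ and its
matrix built in.

Given a formula with $m$ clauses, assign each clause to a vertex of $T$, at most $\lceil m/r\rceil$
to each vertex. Let $X_t$ be the set of variables in the clauses assigned to $t$, and let $A_t$ be the
union of the sets $X_s$ over the subtree rooted at~$t$. Lemma~\ref{lem:reduction} applies with $d=2$
and $q=3\lceil m/r\rceil$. Each $X_s$ contributes to at most $h+1$ of the sets $A_t$, so
$\sum_t|A_t|\le rq(h+1)$. Therefore
\begin{equation}\label{eq:length}
k\le K:=\Delta r(h+2).
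\end{equation}
Under the LPP we have $h<r$, and hence $\sqrt K=O(r)$. Under the DTP we have $h=O(\log r)$, and hence
$K/\log K=O(r)$. In both cases, $\gamma(r):=\max_{k\le K}g(k)$ is $o(r)$ as $r\to\infty$.

For fixed $r$, the numbers $8^K$ and $\max_{k\le K}f(k)$ are constants, and the texts have length
$O(2^{6(\Delta+2)m/r})$. So we can construct and evaluate all the terms, and thereby count the
satisfying assignments, in time
\[
O\Bigl(2^{\,6(\Delta+2)(\gamma(r)+c)\,m/r}\cdot m^{c}\Bigr),
\]
where $c$ does not depend on~$r$. The coefficient of $m$ in the exponent tends to $0$ as $r$ grows,
so Theorem~\ref{thm:ipz} applies.
\end{proof}

This completes the proof of the main theorem of~\cite{JOP}. We finish by recovering its
unconditional content. An instance of PSI is a constraint system in which each constraint involves
two variables, with at most one constraint for each pair. The variables are the vertices of the
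graph being sought, and the constraints are its edges. \textsc{Partitioned Clique} is the case in
which every pair is constrained.

\begin{corollary}\label{cor:csp}
Counting the solutions of a PSI instance with $\ell$ variables, $m\ge2$ constraints and a domain of
size $d$ reduces to at most $8^k$ instances of \CPPM{} with a pattern of length $k$ and texts of
length at most $k\,d^{O(1)}$, where
\begin{itemize}
\item $k=O(\ell^2)$ if $\cC$ has the computable LPP, and
\item $k=O(m\log m)$ if $\cC$ has the computable DTP.
\end{itemize}
The reduction takes time $F(\ell)\,d^{O(1)}$ for a computable function~$F$.
\end{corollary}

\begin{proof}
The trees of Lemma~\ref{lem:tree} and their matrices are now computable. For the LPP, take $r=\ell$
and identify the vertices of the tree with the variables. Apply Lemma~\ref{lem:reduction} with $q=1$,
$X_t=\{t\}$, and $A_t$ the set of all variables. This gives $k\le\Delta\ell(\ell+1)$. For the DTP,
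take $r=m$ and $q=2$, assign one constraint to each vertex, and define $X_t$ and $A_t$ as in the
proof of Theorem~\ref{thm:main}. Then~\eqref{eq:length} gives $k=O(m\log m)$.
\end{proof}

\end{document}
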